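# The arithmetic of Beurling quotient modules on the polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta$ be a good inner function on $\mathbb D^n$, $n\ge2$, that is, a several-variable analogue of a Blaschke product. We determine exactly which ordered sets occur as the family of Beurling quotient modules contained in $H^2(\mathbb D^n)\ominus\theta H^2(\mathbb D^n)$. They are the sets of integer points of a box which solve a countable system of absolutely convergent linear equations, and every such system occurs. The main ingredient is the existence of good functions with a prescribed boundary modulus and a smooth connected zero set. As applications, we show that a generic inner function is irreducible, that the number and lengths of the factorizations of an inner function into irreducible factors can be prescribed freely, and that a nearly isometric copy of the Hardy module need not contain an inner function. The function-theoretic results also hold on the unit ball.

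## 1. Introduction

Let $H^2=H^2(\mathbb D^n)$ be the Hardy space over the polydisc. A bounded holomorphic function $\theta$ is *inner* if its radial boundary function $\theta^*$ is unimodular almost everywhere on $\mathbb T^n$. The corresponding *Beurling quotient module* is
$$\mathcal Q_\theta=H^2\ominus\theta H^2 .$$
We have $\mathcal Q_\alpha\subseteq\mathcal Q_\theta$ precisely when $\theta=\alpha\beta$ with $\beta$ inner. Thus the ordered set
$$\mathfrak B(\theta)=\{\mathcal Q_\alpha:\ \alpha \text{ inner},\ \mathcal Q_\alpha\subseteq\mathcal Q_\theta\}$$
records all factorizations of $\theta$.

Suppose for a moment that $n=1$ and that $\theta$ is a Blaschke product whose zeros have multiplicities $m_j$. A factor is obtained by choosing integers $0\le k_j\le m_j$, and all choices are allowed. So $\mathfrak B(\theta)$ is a box. This fact lies at the base of the arithmetic of model operators [3].

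For $n\ge2$, Bhattacharjee, Das, Debnath and Sarkar [4, Theorem 1.1] characterized Beurling quotient modules by the identities
$$(I-C_{z_i}^*C_{z_i})(I-C_{z_j}^*C_{z_j})=0\qquad(i\ne j)$$
for the compressed shifts $C_{z_i}$. They deduced [4, Theorem 4.4] that the factorizations of $\theta$ correspond to those joint invariant subspaces of $\mathcal Q_\theta$ whose orthogonal complements satisfy these identities. This provides a test for each individual subspace. It leaves open what the family of subspaces passing the test looks like.

**Question 1.** *Which ordered sets occur as $\mathfrak B(\theta)$?*

We answer this for the class which takes the place of Blaschke products. For a nonzero holomorphic function $f$, put
$$L_r(f)=\int_{\mathbb T^n}\log|f(r\zeta)|\,d\sigma(\zeta)\qquad(0<r<1),$$
where $\sigma$ is normalized Haar measure. A nonzero $f\in H^\infty(\mathbb D^n)$ is *good* if $L_r(f)\to\int\log|f^*|\,d\sigma$ as $r\to1$. Good inner functions were introduced by Rudin [7]. In one variable they are the Blaschke products, and the polydisc version of Frostman's theorem shows that they are uniformly dense among all inner functions [1, 7].

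Let $J$ be a nonempty finite or countable set, and let $m=(m_j)_{j\in J}$ be a family of positive integers. A *linear section of $[0,m]$* is a set
$$D=\Big\{k\in\mathbb Z^J:\ 0\le k\le m,\quad \sum_{j}c_{\nu j}k_j=0\ \text{ for all }\nu\ge1\Big\},\tag{1.1}$$
where the $c_{\nu j}$ are real numbers satisfying
$$\sum_j m_j|c_{\nu j}|<\infty,\qquad \sum_j c_{\nu j}m_j=0\qquad(\nu\ge1).\tag{1.2}$$
We order $D$ coordinatewise.

**Theorem 1.1.** *Let $n\ge2$.*

(a) *Let $\theta$ be a nonconstant good inner function with zero divisor $\sum_{j\in J}m_jV_j$, where the $V_j$ are distinct irreducible hypersurfaces. The map sending $\mathcal Q_\alpha$ to the family of orders of $\alpha$ along the $V_j$ is an order isomorphism of $\mathfrak B(\theta)$ onto a linear section of $[0,m]$.*

(b) *For every $J$ and $m$, every linear section of $[0,m]$ arises in this way. The hypersurfaces $V_j$ can be taken smooth.*

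Thus factorization on the polydisc is subject to linear obstructions, to no others, and the linear obstructions are arbitrary.

To prove (b) we need building blocks which are not inner. Call $f\in H^\infty(\mathbb D^n)$ *prime* if it is good, its zero set $Z(f)$ is nonempty and connected, and $df\neq0$ on $Z(f)$.

**Theorem 1.2.** *Let $n\ge2$, and let $\psi$ be a bounded, positive, lower semicontinuous function on $\mathbb T^n$. Let $\mathcal P_\psi$ consist of the functions $p$ holomorphic near $\overline{\mathbb D}{}^n$ with $|p|<\psi$ on $\mathbb T^n$. Let $X_\psi$ be its closure under locally uniform convergence on $\mathbb D^n$. Then $X_\psi$ has a dense $G_\delta$ subset consisting of prime functions $f$ with $|f^*|=\psi$ almost everywhere.*

The closest earlier work is that of Rudin [7] and of Ahern and Rudin [1] on good functions and their factors. Holomorphic functions with prescribed lower semicontinuous modulus are due to Rudin on the polydisc and to Aleksandrov in much greater generality [2, 7, 8]. Lemma 2.2 below uses their method of high-frequency corrections. What Theorem 1.2 adds is simultaneous control of the topology of the zero set. For this we use the classical fact that smoothing a normal crossing joins its branches. It is known that inner functions on the polydisc have no well-behaved theory of greatest common divisors; see the discussion in [5]. Submodules of tensor products of one-variable model spaces are studied in [9].

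Sections 2 and 3 contain the proofs of the two theorems. In Section 4 we show that a generic inner function is irreducible, and that an inner function can have any prescribed countable list of factorization lengths. Section 5 gives a nearly isometric copy of $H^2$ containing no inner function. Section 6 treats the ball.

Our classification concerns good inner functions and Beurling quotient modules. It does not cover singular factors. Nor does it settle Yang's question [10, Problem 6] whether every infinite-dimensional quotient module over the bidisc has a nontrivial joint invariant subspace.

From now on $n\ge2$. We write $f_r(z)=f(rz)$, denote the Poisson integral of $u$ by $P[u]$, and put $Z_{\rm reg}(f)=\{f=0,\ df\ne0\}$. Inner functions differing by a unimodular constant are identified. Convergence of holomorphic functions is locally uniform unless stated otherwise.

## 2. Proof of Theorem 1.2

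Fix $\psi$, and write $\mathcal P=\mathcal P_\psi$ and $X=X_\psi$. By Montel's theorem, $X$ is compact and metrizable. The set $\{f\in H^2:|f^*|\le\psi\}$ is closed and convex, hence weakly closed. Therefore
$$|f^*|\le\psi\quad\text{a.e.}\qquad(f\in X).\tag{2.1}$$
If $p\in\mathcal P$, the lower semicontinuous function $\psi-|p|$ has a positive minimum. So $p$ remains in $\mathcal P$ when a small constant is added. In particular,
$$X_0=\{f\in X:f(0)\ne0\}$$
is open and dense in $X$.

We also recall that $L_r(f)$ increases with $r$. For bounded nonzero $f$, Fatou's lemma gives
$$\lim_{r\to1}L_r(f)\le\int\log|f^*|\,d\sigma.\tag{2.2}$$

**Lemma 2.1.** *For fixed $r<1$, the functional $L_r$ is continuous at every holomorphic $f$ with $f(0)\ne0$.*

*Proof.* Integration by slices gives
$$L_r(f)=\int_{\mathbb T^n}\Big(\frac1{2\pi}\int_0^{2\pi}\log|f(re^{it}\zeta)|\,dt\Big)d\sigma(\zeta).$$
For fixed $\zeta$, the inner integral is continuous in $f$ by Jensen's formula and Hurwitz's theorem. It lies between $\log|f(0)|$ and $\log\max_{r\mathbb T^n}|f|$. Dominated convergence finishes the proof. ∎

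**Lemma 2.2.** *For every $\varepsilon>0$, the set*
$$A_\varepsilon=\Big\{f\in X_0:\ \sup_{r<1} L_r(f)>\int\log\psi\,d\sigma-\varepsilon\Big\}$$
*is open and dense in $X$.*

*Proof.* Openness follows from Lemma 2.1. Let $p\in\mathcal P$ with $p(0)\neq0$. Since $\psi$ is lower semicontinuous, there is a continuous $\varphi$ on $\mathbb T^n$ with
$$|p|<\varphi<\psi,\qquad \int\log\varphi\,d\sigma>\int\log\psi\,d\sigma-\varepsilon .$$
For $\zeta\in\mathbb T^n$ and $t\in\mathbb T$, set
$$\Phi(\zeta,t)=\frac{p(\zeta)+\varphi(\zeta)t}{1+\overline{p(\zeta)}\,t/\varphi(\zeta)}=p(\zeta)+\sum_{k\ge1}a_k(\zeta)t^k .$$
Then $|\Phi(\zeta,t)|=\varphi(\zeta)$, the $a_k$ are continuous, and the series converges uniformly. Given $\delta>0$, choose trigonometric polynomials $q_1,\dots,q_L$ such that $p+\sum_{k\le L}q_kt^k$ is uniformly within $\delta$ of $\Phi$. Regard the $q_k$ as Laurent polynomials, and put
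$$p_N(z)=p(z)+\sum_{k=1}^Lq_k(z)(z_1\cdots z_n)^{Nk}.$$
For large $N$ the sum is an analytic polynomial, and $p_N\to p$ on $\mathbb D^n$. On $\mathbb T^n$ we have $\big||p_N|-\varphi\big|<\delta$.

If $\delta$ is small enough, then $p_N\in\mathcal P$, it has no zeros on $\mathbb T^n$, and
$$\lim_{r\to1}L_r(p_N)=\int\log|p_N|\,d\sigma>\int\log\psi\,d\sigma-\varepsilon.$$
Hence $p_N\in A_\varepsilon$ for large $N$. ∎

We turn to zero sets. A function $F$ has *normal crossings* at one of its zeros if $F=u_1\cdots u_k$ for some $1\le k\le n$ and some holomorphic coordinates $u_1,\dots,u_n$ centred there.

**Lemma 2.3.** *Let $F_j\to F\not\equiv0$, and let $C\subseteq Z(F)$ be connected. Assume one of the following:*

(i) *$dF\neq0$ on $C$;*

(ii) *$F$ has normal crossings at every point of $C$, and $F_j=F-\varepsilon_j$ with constants $\varepsilon_j\ne0$.*

*If $a_j,b_j\in Z(F_j)$ converge to points of $C$, then for large $j$ they belong to the same connected component of $Z_{\rm reg}(F_j)$.*

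*Proof.* We claim that each $c\in C$ has an open neighbourhood $N_c$ such that, for large $j$, the set $Z(F_j)\cap N_c$ is connected and contained in $Z_{\rm reg}(F_j)$.

In case (i), assume that $\partial F/\partial z_n(c)\ne0$. Choose a small polydisc $N_c=N'\times\Delta$ about $c$ such that, for $z'\in\overline{N'}$, the function $F(z',\cdot)$ has one simple zero in $\Delta$ and no other zero in $\overline\Delta$. By Rouché's theorem the same holds for $F_j$ when $j$ is large. Then $Z(F_j)\cap N_c$ is a holomorphic graph over $N'$ consisting of regular zeros.

In case (ii), take $N_c=\{|u_1|,\dots,|u_n|<\delta\}$. The set $\{u_1\cdots u_k=\varepsilon_j\}\cap N_c$ consists of regular zeros. It is the product of a polydisc with the image, under the coordinatewise exponential, of the convex set
$$\{s\in\mathbb C^k:\ s_1+\dots+s_k=\log\varepsilon_j,\ \ \operatorname{Re}s_i<\log\delta\},$$
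where any one value of $\log\varepsilon_j$ is fixed. So it is connected, and the claim follows.

Since $C$ is connected, there is a finite chain $N_{c_1},\dots,N_{c_l}$ with
$$\lim a_j\in N_{c_1},\qquad \lim b_j\in N_{c_l},\qquad N_{c_i}\cap N_{c_{i+1}}\cap C\neq\emptyset .$$
By Hurwitz's theorem, $F_j$ has a zero in each of the overlaps for large $j$. Hence the union of the sets $Z(F_j)\cap N_{c_i}$ is a connected subset of $Z_{\rm reg}(F_j)$ containing $a_j$ and $b_j$. ∎

The next lemma joins distinct components by hyperplanes close to the boundary. This is where $n\ge2$ is needed. For $0<|c|<1$, put
$$b_c(\lambda)=\frac{|c|}{c}\,\frac{c-\lambda}{1-\bar c\lambda}.$$
On each compact subset of $\mathbb D$ we have $|1-b_c|=O(1-|c|)$.

**Lemma 2.4.** *Let $K\subset\mathbb D^n$ be compact, let $\delta>0$, and let $W_1,\dots,W_l$ be connected closed complex submanifolds of $\mathbb D^n$ of dimension $n-1$, each meeting $K$. There are linear forms $\ell_1,\dots,\ell_N$ mapping $\mathbb D^n$ into $\mathbb D$, and a nonempty open set of parameters $c\in(\mathbb D\setminus\{0\})^N$, for which:*

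(1) *the function $B=\prod_s b_{c_s}\circ\ell_s$ satisfies $|1-B|<\delta$ on $K$;*

(2) *the set $W_1\cup\dots\cup W_l\cup Z(B)$ is connected.*

*Proof.* Each $W_s$ has positive dimension, so it is noncompact by the maximum principle. Hence some coordinate function $\ell_s$ has $\sup_{W_s}|\ell_s|=1$. This function is nonconstant on $W_s$, so $\ell_s(W_s)$ is open. Take $c_s\in\ell_s(W_s)$ for $s\le l$. Add the forms $\ell_{l+1}=z_1$ and $\ell_{l+2}=z_2$, and require all the $|c_s|$ to be close to $1$. These conditions define a nonempty open set of parameters and give (1).

Coordinate hyperplanes in two different variables meet in $\mathbb D^n$. Thus $Z(B)$ is connected. It meets every $W_s$, which gives (2). ∎

**Lemma 2.5.** *Let $K\subset\mathbb D^n$ be compact. Let $C_K$ be the set of $f\in X$ for which $Z(f)\cap K$ is empty or lies in a single connected component of $Z_{\rm reg}(f)$. Then $C_K$ is open and dense in $X$.*

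*Proof.* Suppose that $F_j\to F$ in $X$ and $F_j\notin C_K$. Then there are $a_j,b_j\in Z(F_j)\cap K$, possibly equal, which do not lie in a common component of $Z_{\rm reg}(F_j)$. Along a subsequence they converge to points of $Z(F)\cap K$. If $F\in C_K$, this contradicts Lemma 2.3(i). So $C_K$ is open.

For density, let $p\in\mathcal P$. By Sard's theorem, after adding a small constant we may assume that $dp\ne0$ on $Z(p)$. We may also assume that $Z(p)$ meets $K$. Only finitely many components $W_1,\dots,W_l$ of the closed submanifold $Z(p)$ meet $K$. Apply Lemma 2.4 to them, with an arbitrary compact set $K'\supseteq K$ and an arbitrary $\delta<1$.

By Sard's theorem we can choose $c$ so that, for every nonempty $S\subseteq\{1,\dots,N\}$, the point $(c_s)_{s\in S}$ is a regular value of $(\ell_s)_{s\in S}$, both on $\mathbb D^n$ and on $Z(p)$. At any point of $\mathbb D^n$, those of the functions
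$$p,\ \ell_1-c_1,\ \dots,\ \ell_N-c_N$$
which vanish there then have independent differentials. Hence $F=pB$ has normal crossings at all its zeros.

We have $F\in\mathcal P$, since $|B|\le1$. Also, $B$ has no zeros on $K$. So $Z(F)\cap K$ lies in the connected set $C=W_1\cup\dots\cup W_l\cup Z(B)$. The argument of the first paragraph, now with Lemma 2.3(ii), shows that $F-1/j\in C_K$ for large $j$. As $K'$ and $\delta$ were arbitrary, these functions approximate $p$. ∎

*Proof of Theorem 1.2.* The set $Y$ of functions in $X_0$ having a zero is open by Hurwitz's theorem. It is dense, because $p(z)b_c(z_1)\to p(z)$ as $|c|\to1$. Let $(K_i)$ be an increasing exhaustion of $\mathbb D^n$ by compact sets. By Baire's theorem,
$$Y\cap\bigcap_{i\ge1}\big(A_{1/i}\cap C_{K_i}\big)$$
is a dense $G_\delta$ subset of $X$.

Let $f$ belong to this set. Then $Z(f)=Z_{\rm reg}(f)$ is nonempty and connected. By (2.1) and (2.2),
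$$\int\log\psi\,d\sigma\le\lim_{r\to1}L_r(f)\le\int\log|f^*|\,d\sigma\le\int\log\psi\,d\sigma .$$
So $f$ is good, and $|f^*|=\psi$ almost everywhere. ∎

## 3. Proof of Theorem 1.1

We begin with the standard division property of good functions.

**Lemma 3.1.** *Let $f$ be good, let $F\in H^\infty(\mathbb D^n)$ be nonzero, and suppose that $F/f$ is holomorphic. Then*
$$\log|F/f|\le P\big[\log|F^*|-\log|f^*|\big].$$
*Equality holds if $F$ is also good and has the same zero divisor as $f$.*

*Proof.* The functions $\log|f_r|$ are uniformly bounded above and converge almost everywhere to $\log|f^*|$. Their integrals converge as well. By Scheffé's lemma they converge in $L^1(\sigma)$. Now let $r\to1$ in
$$\log|(F/f)(rz)|\le P[\log|F_r|](z)-P[\log|f_r|](z),$$
using Fatou's lemma for the first term. For the last assertion, exchange $F$ and $f$. ∎

An inner function $\theta$ is good if and only if $L_r(\theta)\to0$. If $\alpha$ is an inner factor of $\theta$, then $L_r(\theta)\le L_r(\alpha)\le0$. So inner factors of good inner functions are good. By Lemma 3.1, one good inner function divides another exactly when its zero divisor is at most that of the other. In particular, a good inner function is determined by its zero divisor.

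It follows that the map in Theorem 1.1(a) is an order isomorphism onto its range. To find the range, we attach a potential to every subdivisor. We use the classical facts that every effective divisor on $\mathbb D^n$ is the divisor of a holomorphic function, and that every real pluriharmonic function there is the real part of a holomorphic function.

Fix $\theta$ as in Theorem 1.1(a). For $0\le k\le m$, choose a holomorphic function $F_k$ with divisor $\sum k_jV_j$. The two increasing functions $L_r(F_k)$ and $L_r(\theta/F_k)$ have sum $L_r(\theta)\le0$. Hence both are bounded above as $r\to1$.

The $n$-harmonic functions $P[\log|(F_k)_r|](z/r)$, defined on $r\mathbb D^n$, majorize $\log|F_k|$ and increase with $r$. Their values at the origin are $L_r(F_k)$. By Harnack's theorem they converge to an $n$-harmonic function $U_k$ on $\mathbb D^n$. Set
$$G_k=\log|F_k|-U_k\le0 .$$
A different choice of $F_k$ adds the same pluriharmonic function to both terms. So $G_k$ depends only on $k$, and
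$$G_{k+k'}=G_k+G_{k'}\qquad(k+k'\le m).\tag{3.1}$$
If $F_k=\alpha$ is a good inner function, then $U_k\le0$ and $U_k(0)=0$. Hence
$$G_k=\log|\alpha|.\tag{3.2}$$
In particular, $G_m=\log|\theta|$. Write $G^{(j)}$ for the potential of the single hypersurface $V_j$.

**Lemma 3.2.** *For $0\le k\le m$, we have $G_k=\sum_jk_jG^{(j)}$ on $\mathbb D^n\setminus Z(\theta)$.*

*Proof.* Let $I$ run through an increasing sequence of finite sets exhausting $J$. Let $k_I$ agree with $k$ on $I$ and vanish elsewhere. By (3.1), the functions $G_{m-m_I}$ increase with $I$ and lie between $\log|\theta|$ and $0$.

The family $(V_j)$ is locally finite. So on every relatively compact open set these functions are eventually $n$-harmonic. Their limit $H$ is therefore $n$-harmonic, and $\log|\theta|\le H\le0$. The mean value property gives $H(0)\ge L_r(\theta)$ for all $r$. Thus $H(0)=0$, and so $H=0$. Finally,
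$$0\ge G_k-\sum_{j\in I}k_jG^{(j)}=G_{k-k_I}\ge G_{m-m_I}\longrightarrow0$$
off $Z(\theta)$. ∎

**Lemma 3.3.** *The divisor $\sum k_jV_j$ is the zero divisor of an inner factor of $\theta$ if and only if $U_k$ is pluriharmonic.*

*Proof.* If $\alpha$ is such a factor, then (3.2) gives $U_k=\log|F_k/\alpha|$, which is pluriharmonic.

Conversely, let $U_k=\operatorname{Re}h$ with $h$ holomorphic, and put $\alpha=F_ke^{-h}$. Then
$$\log|\alpha|=G_k\le0,\qquad \log|\theta/\alpha|=G_{m-k}\le0.$$
The holomorphic functions $\alpha$ and $\theta/\alpha$ are bounded by $1$, and their product is inner. Hence both are inner. ∎

*Proof of Theorem 1.1(a).* Choose an open ball $\Omega\subset\mathbb D^n\setminus Z(\theta)$. Since $U_k$ is real analytic, it is pluriharmonic if and only if $G_k$ is pluriharmonic on $\Omega$. This in turn means that
$$\frac{\partial^2G_k}{\partial z_s\,\partial\bar z_t}(a)=0\tag{3.3}$$
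for all $s,t$ and all $a$ in a fixed countable dense subset of $\Omega$.

Each $G^{(j)}$ is harmonic and nonpositive on $\Omega$. By Harnack's inequality, the series in Lemma 3.2 converges locally uniformly there, so it can be differentiated term by term. Harnack's inequality and the interior derivative estimates also give
$$\sum_jm_j\Big|\frac{\partial^2G^{(j)}}{\partial z_s\,\partial\bar z_t}(a)\Big|\le C_a\sum_jm_j|G^{(j)}(a)|=C_a\log\frac1{|\theta(a)|}<\infty .$$
Thus the real and imaginary parts of (3.3) form a countable system as in (1.1). It satisfies (1.2), since $k=m$ is a solution. By Lemma 3.3, its solutions are exactly the divisors of the inner factors of $\theta$. ∎

*Proof of Theorem 1.1(b).* Let $D$ be given by (1.1) and (1.2). Identify $J$ with an initial segment of the positive integers, or with all of them. After multiplying each equation by a positive constant, we may assume that $\sum_{\nu,j}m_j|c_{\nu j}|<\infty$. Define continuous functions on $\mathbb T^n$ by
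$$u_j(\zeta)=\sum_{\nu\ge1}c_{\nu j}\operatorname{Re}\big((\zeta_1\bar\zeta_2)^\nu\big),$$
and put $\rho_j=\|u_j\|_\infty$. Then $\sum m_j\rho_j<\infty$. For $0\le k\le m$, set
$$u^k=\sum_jk_ju_j=\sum_{\nu\ge1}\Big(\sum_jc_{\nu j}k_j\Big)\operatorname{Re}\big((\zeta_1\bar\zeta_2)^\nu\big).$$
By uniqueness of Fourier coefficients,
$$u^k\text{ is constant}\iff u^k=0\iff k\in D.\tag{3.4}$$

The constant $e^{-\rho_j}$ lies in $X_{\psi}$ for $\psi=e^{u_j}$. Approximating this constant by means of Theorem 1.2, we choose successively prime functions $f_j$ with
$$|f_j^*|=e^{u_j},\qquad |f_j(0)|\ge\exp\big(-\rho_j-2^{-j}/m_j\big).$$
We also require $f_j$ to be nonzero at a chosen point of $Z(f_i)$ for each $i<j$. The sets $V_j=Z(f_j)$ are then distinct smooth irreducible hypersurfaces. After multiplication by unimodular constants, we have $f_j(0)>0$.

The functions $g_j=e^{-\rho_j}f_j$ are bounded by $1$ and satisfy
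$$\sum_jm_j\log\frac1{g_j(0)}<\infty.\tag{3.5}$$
The Schwarz lemma gives $|1-g_j|\le C_K(1-g_j(0))$ on each compact set $K$. Hence, for $0\le k\le m$, the product $g^k=\prod_jg_j^{k_j}$ converges and has zero divisor $\sum k_jV_j$.

The modulus of $g^k$ is at most that of each partial product. Therefore
$$\log|(g^k)^*|\le\sum_jk_j(u_j-\rho_j)\quad\text{a.e.}$$
On the other hand, $\log g_j(0)\le L_r(g_j)\le0$, and each $g_j$ is good. By (3.5) and dominated convergence,
$$\lim_{r\to1}L_r(g^k)=\lim_{r\to1}\sum_jk_jL_r(g_j)=\int\sum_jk_j(u_j-\rho_j)\,d\sigma .$$
Comparing these two statements with (2.2), we see that $g^k$ is good and that the boundary inequality is an equality. So
$$f^k:=\exp\Big(\sum_jk_j\rho_j\Big)g^k$$
is good, has divisor $\sum k_jV_j$, and has boundary modulus $e^{u^k}$.

By (3.4), $\theta=f^m$ is a good inner function. If $k\in D$, then $m-k\in D$, and $\theta=f^kf^{m-k}$ is a factorization into inner functions.

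Conversely, let $\alpha$ be an inner factor of $\theta$, with divisor $\sum k_jV_j$. By Lemma 3.1,
$$P[u^k]=\log|f^k/\alpha|,$$
so $P[u^k]$ is pluriharmonic. It is also invariant under $z\mapsto\lambda z$ for $\lambda\in\mathbb T$. Its restriction to each complex line through the origin is thus a radial harmonic function on a disc, hence constant. It follows that $u^k$ is constant, and (3.4) gives $k\in D$. ∎

## 4. Irreducible factors

A nonconstant inner function is *irreducible* if it is not the product of two nonconstant inner functions. Example 4.2 of [4] exhibits one irreducible function whose quotient module has nontrivial invariant subspaces. Our first application shows that this behaviour is typical.

**Corollary 4.1.** *In the set of inner functions with the $H^2$ metric, there is a dense $G_\delta$ set of functions $\theta$ for which*
$$\mathfrak B(\theta)=\{\{0\},\mathcal Q_\theta\},$$
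*while the compressed shifts on $\mathcal Q_\theta$ have a continuum of joint invariant subspaces.*

*Proof.* For $\psi=1$, the space $X_\psi$ is the closed unit ball of $H^\infty(\mathbb D^n)$. Theorem 1.2 gives a dense $G_\delta$ subset of this ball consisting of prime inner functions. On the set of inner functions, locally uniform convergence coincides with weak convergence in $H^2$, and hence with norm convergence.

A prime inner function is irreducible by Theorem 1.1(a). Each point of its zero set gives a Szegő kernel in $\mathcal Q_\theta$, and the orthogonal complement of this kernel in $\mathcal Q_\theta$ is jointly invariant. ∎

By a *complete factorization* of $\theta$ we mean a representation of $\theta$ as a finite or convergent infinite product of irreducible inner functions. We disregard the order of the factors. The number of factors is the *length*.

To our knowledge, the existence of complete factorizations for good inner functions goes back to Ahern and Rudin [1]. We include a short proof for completeness. The main assertion below is (b), which shows that uniqueness fails in an arbitrary way. It is an analogue of Kainrath's theorem [6] on sets of lengths in Krull monoids.

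**Theorem 4.2.** (a) *Every nonconstant good inner function has a complete factorization.*

(b) *Let $(l_s)_{s\in S}$ be a nonempty finite or countable family in $\{2,3,\dots\}\cup\{\infty\}$, with repetitions allowed. There is a good inner function whose complete factorizations are in bijection with $S$, the factorization indexed by $s$ having length $l_s$.*

*Proof.* Let $\theta$ be a nonconstant good inner function, and let $D$ be its linear section. The irreducible factors of $\theta$ correspond to the minimal nonzero elements of $D$, which we call atoms.

A complete factorization gives a family of atoms with sum $m$. Conversely, suppose that atoms with sum $m$ correspond to inner factors $\alpha_i$. Fix $a\notin Z(\theta)$, and normalize so that $\alpha_i(a)>0$. Lemma 3.2 and (3.2) give $\prod\alpha_i(a)=|\theta(a)|>0$. Hence $\prod\alpha_i$ converges, by the Schwarz lemma. The same identities show that its modulus is $|\theta|$. Thus complete factorizations correspond exactly to decompositions of $m$ into atoms.

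(a) By (1.2) and dominated convergence, $D$ is compact in the product topology. Let $0\neq m'\in D$, and let $j$ be the least index with $m'_j>0$. Compactness and Zorn's lemma give a minimal element $k$ of
$$\{k\in D:\ k\le m',\ k_j\ge1\}.$$
If $0\ne k'\le k$ with $k'\in D$ and $k'\neq k$, then one of $k'$ and $k-k'$ contradicts minimality. So $k$ is an atom. Start with $m'=m$, subtract $k$, and repeat. Every coordinate is exhausted after finitely many steps, so the resulting atoms sum to $m$.

(b) Let $J$ be the finite or countable set of finitely supported integer families $x=(x_s)_{s\in S}$ with $0\le x_s<l_s$. Take $m\equiv1$. Impose all the equations
$$k(x)-k(x')-k(x'')+k(x''')=0,$$
where $x'$ is obtained from $x$ by changing one coordinate, $x''$ by changing a different coordinate, and $x'''$ by making both changes. There are at most countably many such equations, and they satisfy (1.2). Their solutions have the form
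$$k(x)=k(0)+\sum_s\phi_s(x_s),\qquad\phi_s(0)=0.$$
If two of the $\phi_s$ are nonzero, then $k$ takes at least three values. So $D$ consists of the $\{0,1\}$-valued functions which depend on at most one coordinate.

The atoms are therefore the indicators of the sets $\{x:x_s=i\}$. Two such sets with different $s$ intersect. Hence the only decompositions of $m$ into atoms are the partitions
$$J=\bigsqcup_{0\le i<l_s}\{x:x_s=i\}\qquad(s\in S).$$
Theorem 1.1(b) now supplies the required function. ∎

For example, some inner function on the bidisc has exactly two complete factorizations, one with two factors and one with infinitely many.

## 5. Zero sets and Beurling submodules

In one variable, every proper quotient module is annihilated by an inner function. On the polydisc, Rudin proved that a nonzero bounded holomorphic function with upper semicontinuous boundary modulus has the same zeros as some inner function [7, Section 5.4]. Combining Theorem 1.2 with his method of slices shows that this fails for lower semicontinuous moduli, however close to $1$ they are.

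**Theorem 5.1.** *For every $0<\varepsilon<1$, there is a prime function $f$ with $1-\varepsilon\le|f^*|\le1$ such that no inner function vanishes on $Z(f)$.*

*Proof.* Choose a dense open set $U\subset\mathbb T^n$ which is invariant under multiplication by $\mathbb T$ and has $\sigma(U)<1$. For instance, require $\arg(\zeta_1\bar\zeta_2)$ to lie in a dense open set of small measure. Let $\psi=1$ on $U$ and $\psi=1-\varepsilon$ elsewhere. This function is lower semicontinuous, so there is a prime $f$ with $|f^*|=\psi$.

Suppose that an inner function $\theta$ vanishes on $Z(f)$. Since $df\ne0$ there, $g=\theta/f$ is holomorphic. It is bounded by Lemma 3.1, and $|g^*|=1/\psi$.

For almost every $\zeta\in U$, the bounded function $\lambda\mapsto g(\lambda\zeta)$ has unimodular boundary values. So $|g(r\zeta)|\le1$ for all $r<1$. These points $\zeta$ are dense in $\mathbb T^n$, and continuity gives $|g(r\zeta)|\le1$ for every $\zeta\in\mathbb T^n$. This contradicts $|g^*|=(1-\varepsilon)^{-1}$ on the complement of $U$. ∎

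For this $f$, multiplication by $f$ is a module isomorphism of $H^2$ onto the closed submodule $fH^2$, and
$$(1-\varepsilon)\|h\|\le\|fh\|\le\|h\|\qquad(h\in H^2).$$
Yet $fH^2$ contains no inner function. Equivalently, the quotient module $H^2\ominus fH^2$, which is annihilated by the bounded function $f$, is contained in no $\mathcal Q_\theta$.

## 6. The unit ball

Let $\mathbb B_n$ be the unit ball of $\mathbb C^n$, $n\geq2$. Define inner, good and prime functions as before, using normalized surface measure on the sphere.

**Theorem 6.1.** *Theorems 1.1, 1.2, 4.2 and 5.1 hold with $\mathbb B_n$ and its sphere in place of $\mathbb D^n$ and $\mathbb T^n$. In particular, a generic inner function on the ball is irreducible.*

*Proof.* Replace $n$-harmonic functions by harmonic functions, and use the ordinary Poisson kernel of the ball. Integration by slices, the solvability of the Cousin problem and the existence of pluriharmonic conjugates remain valid. Statement (3.4) follows by rotating $\zeta_1$. Only the density argument in Lemma 2.2 and the construction in Lemma 2.4 used the product structure, so it suffices to replace these two steps.

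*Replacement for Lemma 2.2.* Choose $p$ and $\varphi$ as there. We use the following theorem of Aleksandrov (see [2] and [8, Chapter 3]): if $\varphi$ is positive and continuous on the sphere and $p$ is in the ball algebra with $|p|<\varphi$, then $p$ is a locally uniform limit of bounded holomorphic functions $g$ with $|g^*|=\varphi$ almost everywhere.

Take such a $g$ close to $p$, and a small $\eta>0$ with
$$\eta<|g(0)|,\qquad\eta<\min\varphi,\qquad\varphi+2\eta<\psi.$$
Since $|g|\le P[\varphi]$, the functions $g_r-\eta e^{it}$ lie in $\mathcal P_\psi$ for $r$ close to $1$. Moreover,
$$\frac1{2\pi}\int_0^{2\pi}\!\!\int\log|g_r-\eta e^{it}|\,d\sigma\,dt=\int\log\max(|g_r|,\eta)\,d\sigma\longrightarrow\int\log\varphi\,d\sigma .$$
So one of these functions, say $q$, satisfies $\int\log|q|\,d\sigma>\int\log\psi\,d\sigma-\varepsilon$. It is holomorphic across the sphere and $q(0)\ne0$. Lemma 2.1, applied to dilates, gives $L_s(q)\to\int\log|q|\,d\sigma$ as $s\to1$. Hence $q\in A_\varepsilon$.

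*Replacement for Lemma 2.4.* Let $\tau>0$ be small, and put $a=\cos\tau$. Each $W_i$ is connected, closed and noncompact, and meets $K$. So it contains a point $a\xi_i$ with $|\xi_i|=1$. The form $\langle z,\xi_i\rangle$ is nonconstant on $W_i$, since its modulus is less than $a$ on $K$.

Any two unit vectors can be joined by two arcs of great circles, along each of which all inner products are real. Indeed, one passes through a third unit vector having real inner product with both. Subdividing such arcs, we obtain a chain $\zeta_1,\dots,\zeta_N$ containing all the $\xi_i$, with $N=O(1/\tau)$ and
$$\langle\zeta_s,\zeta_{s+1}\rangle=\cos\tau_s,\qquad0<\tau_s\le\tau.$$
Put $\ell_s(z)=\langle z,\zeta_s\rangle$. The hyperplanes $\{\ell_s=a\}$ and $\{\ell_{s+1}=a\}$ meet transversally at
$$\frac{a(\zeta_s+\zeta_{s+1})}{1+\cos\tau_s},$$
a point of norm $a/\cos(\tau_s/2)<1$. These intersections, and those with the $W_i$, persist for all $c$ near $(a,\dots,a)$. This proves (2). Finally, $N(1-a)=O(\tau)$, which gives (1) for small $\tau$. ∎
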